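\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\title{A short computation of the link Floer homology of $L$-space links with two or three components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\begin{abstract}
We will give a short proof of Dawra's theorem that the linking numbers and the Alexander polynomials of the sub-links of an $L$-space link with $2$ or $3$ components determine its $HFL^-$. Beyond the standard foundations of the theory, the proof uses one long exact sequence and a parity count. It needs no spectral sequence and no enumeration of cases. We also obtain a recursive formula for the Poincar\'e polynomial, and we show that the Alexander polynomials are only needed modulo $2$.
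\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Knot Floer homology \cite{OSKnots}, \cite{Ras} and its extension to links \cite{OSLinks} are graded refinements of the Alexander polynomial. They usually carry much more information than the polynomial does. This paper concerns a class of links for which they can be recovered from it.

All homology will be taken with coefficients in $\F=\Z/2\Z$. The letter $L$ will stand for an oriented link in $S^3$ with ordered components $L_1,\ldots,L_l$. Sub-links inherit the orientation, and $L$ counts as one of its own sub-links.

\begin{defn}
A rational homology sphere $Y$ is an \textbf{$L$-space} if $HF^-(Y,\mathfrak{s})\cong\F[U]$ in every Spin$^c$ structure $\mathfrak s$. We call $L$ an \textbf{$L$-space link} if every integral surgery on $L$ with all coefficients large enough is an $L$-space.
\end{defn}

Ozsv\'ath and Szab\'o \cite{OSLens} computed the knot Floer homology of an $L$-space knot from its Alexander polynomial. Examples with more components include the algebraic links \cite{GNAlg} and the Borromean rings, and the general theory was developed by Y.~Liu \cite{YLiu}. To state the result for links we need the lattice of Alexander gradings.

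\begin{defn}
We set $\HH(L)=\prod_{i=1}^l\left(\Z+\tfrac12\lk(L_i,L\setminus L_i)\right)$, ordered coordinatewise. We write $e_1,\ldots,e_l$ for the standard basis of $\Z^l$.
\end{defn}

Each $\s\in\HH(L)$ gives a vector space $HFL^-(L,\s)=\bigoplus_{d\in\Z}HFL^-_d(L,\s)$, where $d$ is the Maslov grading. Let $\Delta_M$ be the symmetrized multi-variable Alexander polynomial of a link $M$, which is well defined up to sign. The following is the main theorem of \cite{Dawra}.

\begin{thm}[Dawra]\label{thm:main}
If $L$ is an $L$-space link with $2$ or $3$ components, then the pairwise linking numbers of $L$ and the polynomials $\pm\Delta_M$ of its sub-links $M$ determine the graded vector space $HFL^-(L,\s)$ for every $\s\in\HH(L)$.
\end{thm}

We will deduce it from two sharper statements. The link filters $CF^-(S^3)$ by subcomplexes $A(\s)$. For an $L$-space link, $H_*(A(\s))$ is a free $\F[U]$-module on one generator, whose degree we write as $-2h(\s)$ (see Section \ref{sec:chain}). This is the \textbf{$h$-function} of Gorsky and N\'emethi \cite{GN}, in the conventions of \cite{BG}, where it is called $H$.

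\begin{thm}\label{thm:h}
The $h$-function of an $L$-space link, with any number of components, is determined by the pairwise linking numbers and the reductions modulo $2$ of the polynomials $\Delta_M$ of its sub-links.
\end{thm}

\begin{defn}
Given series $f=\sum_d f_dt^d$ and $g=\sum_d g_dt^d$ with integer coefficients, we form $f\ominus g$ by subtracting and then replacing each negative term $-ct^d$ with $ct^{d+1}$. Thus the coefficient of $t^d$ in $f\ominus g$ is
\[\max(f_d-g_d,0)+\max(g_{d-1}-f_{d-1},0).\]
\end{defn}

\begin{thm}\label{thm:formula}
Let $L$ be an $L$-space link with $l\leq 3$ components. Put
\[P^0(\s)=\sum_{k\geq h(\s)}t^{-2k},\qquad P^j(\s)=P^{j-1}(\s)\ominus P^{j-1}(\s-e_j)\quad\text{for }1\leq j\leq l.\]
Then $\sum_d\dim HFL^-_d(L,\s)\,t^d=P^l(\s)$.
\end{thm}

\begin{exmp}\label{ex:borromean}
For the Borromean rings, $h(\mathbf 0)=1$, and $h(-\varepsilon)=\varepsilon_1+\varepsilon_2+\varepsilon_3$ for nonzero $\varepsilon\in\{0,1\}^3$ (see \cite{GLLM}). Hence
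\[P^1(\mathbf 0)=0,\qquad P^1(-e_2)=P^1(-e_3)=t^{-2},\qquad P^1(-e_2-e_3)=t^{-4}.\]
Next $P^2(\mathbf 0)=t^{-1}$ and $P^2(-e_3)=t^{-2}+t^{-3}$. So $HFL^-(L,\mathbf 0)$ has Poincar\'e polynomial $P^3(\mathbf 0)=2t^{-1}+t^{-2}$.
\end{exmp}

The proof in \cite{Dawra} encodes the filtration in labeled hypercubes, which it lists and treats one at a time in dimensions $2$ and $3$. The shortest earlier proof that we know comes from \cite{GN}. There the associated graded complex is replaced by an iterated mapping cone, the $E^2$ page of the resulting spectral sequence is identified with a lattice homology, and the higher differentials are shown to vanish when $l\leq3$. An inversion formula then expresses $h$ through the Euler characteristics of the sub-links. That formula needs the correct sign of each $\Delta_M$, which has to be fixed separately (see \cite[Definition 5.12]{YLiu} and \cite[Section 2]{GLM}). The case $l=2$ is worked out in \cite{YLiu} and \cite{BLiu}. More recently, the whole link Floer complex was shown to be a free resolution of its homology for plumbed $L$-space links \cite{BLZ} and for $2$ component ones \cite{CZZ}. This fails for the Borromean rings \cite{HSZ}, so it does not give Theorem \ref{thm:main}.

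Our proof replaces the hypercubes, or the cone and its spectral sequence, with Lemma \ref{lem:key}. This lemma shows that each map we meet has the largest rank that the gradings allow. Working modulo $2$ then removes both the inversion formula and the question of signs.

Several ingredients come from the earlier proofs. Dawra also takes quotients one direction at a time, and he recovers the filtration by a descending induction that uses only the absolute values of the coefficients. Our proof of Theorem \ref{thm:h} is a streamlined form of that induction. Evenness of degrees, which drives Lemma \ref{lem:key}, is also the main reason for the collapse in \cite{GN}. A related maximal rank property, for the action of $U_i$ when $l=2$, is checked directly in \cite[Section 3]{BLiu}. Lemmas \ref{lem:step} and \ref{lem:parity} are known, and we include their proofs.

Section \ref{sec:hom} contains the homological algebra. Section \ref{sec:chain} states the three standard facts about link Floer homology that we quote, and sets up the $h$-function. The theorems are proved in Section \ref{sec:proof}.

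\section{Homological Preliminaries}\label{sec:hom}

Let $C$ be a $\Z$-graded chain complex over $\F$ with a homogeneous basis, and give each basis element a multi-degree in an affine lattice $\HH$ over $\Z^l$. Assume that, for each $\s\in\HH$, the basis elements of multi-degree $\leq\s$ span a subcomplex $A(\s)$. For $0\leq j\leq l$ we define
\[Q^j(\s)=A(\s)\big/\big(A(\s-e_1)+\cdots+A(\s-e_j)\big),\qquad V^j(\s)=H_*(Q^j(\s)).\]
In particular $V^0(\s)=H_*(A(\s))$.

The complex $Q^j(\s)$ has a basis consisting of the elements whose multi-degree is $\leq\s$ and agrees with $\s$ in the first $j$ coordinates. So for $i>j$ we can regard $Q^j(\s-e_i)$ as a subcomplex of $Q^j(\s)$. We denote the induced map by $\iota_i\colon V^j(\s-e_i)\to V^j(\s)$. The same description gives $Q^j(\s)=Q^{j-1}(\s)/Q^{j-1}(\s-e_j)$ for $j\geq1$, and therefore a long exact sequence
\begin{equation}\label{eq:les}
V^{j-1}_d(\s-e_j)\xrightarrow{\ \iota_j\ }V^{j-1}_d(\s)\xrightarrow{\ p\ }V^j_d(\s)\xrightarrow{\ \delta\ }V^{j-1}_{d-1}(\s-e_j)\xrightarrow{\ \iota_j\ }V^{j-1}_{d-1}(\s).
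\end{equation}
By naturality, $p$ and $\delta$ commute with $\iota_i$ for all $i>j$.

\begin{defn}
We call $V^j$ \textbf{even} if $V^j_d(\s)=0$ for all $\s$ and all odd $d$. We call $V^j$ \textbf{narrow} if every $V^j_d(\s)$ has dimension at most $1$, and every map $\iota_i\colon V^j_d(\s-e_i)\to V^j_d(\s)$ with $i>j$ whose source and target are both nonzero is an isomorphism.
\end{defn}

\begin{lem}\label{lem:key}
Let $1\leq j\leq l$, and suppose that $V^{j-1}$ is narrow.
\begin{enumerate}
\item[(a)] If $f$ and $g$ are the Poincar\'e series of $V^{j-1}(\s)$ and $V^{j-1}(\s-e_j)$, then $V^j(\s)$ has Poincar\'e series $f\ominus g$.
\item[(b)] If $V^{j-1}$ is also even, then $V^j$ is narrow.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both maps $\iota_j$ in \eqref{eq:les} have maximal rank. So the first has a cokernel of dimension $\max(f_d-g_d,0)$, and the second has a kernel of dimension $\max(g_{d-1}-f_{d-1},0)$. These add up to $\dim V^j_d(\s)$.

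(b) By \eqref{eq:les} and evenness, $p$ is surjective when $d$ is even, and $\delta$ is injective when $d$ is odd. The source of $p$ and the target of $\delta$ have dimension at most $1$. So a nonzero $V^j_d(\s)$ has dimension $1$, and for such a space $p$ (if $d$ is even) or $\delta$ (if $d$ is odd) is an isomorphism.

Now let $i>j$, and suppose that $V^j_d(\s-e_i)$ and $V^j_d(\s)$ are both nonzero. Since $p$ and $\delta$ commute with $\iota_i$, these isomorphisms identify the map $\iota_i$ between the two spaces with a map $\iota_i$ between nonzero spaces of $V^{j-1}$. The latter is an isomorphism because $V^{j-1}$ is narrow.
\end{proof}

\section{The Chain Complex}\label{sec:chain}

Choose an admissible Heegaard diagram for $L$ with one pair of basepoints on each component, and let $C$ be its complex $CF^-$, as in \cite{OSLinks}. It is freely generated over $\F[U_1,\ldots,U_l]$ by finitely many intersection points $\mathbf x$. Its homology is $HF^-(S^3)=\F[U]$, with the generator placed in degree $0$.

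The monomials $U_1^{n_1}\cdots U_l^{n_l}\mathbf x$ form a basis over $\F$, and each has an Alexander multi-degree in $\HH(L)$. The differential does not raise any coordinate of the multi-degree. Multiplication by $U_i$ lowers the multi-degree by $e_i$ and the Maslov grading by $2$. So Section \ref{sec:hom} applies, and by definition
\[HFL^-(L,\s)=V^l(\s).\]
Note that $U_iA(\s)\subset A(\s-e_i)$, and that $A(\s)=C$ once all coordinates of $\s$ are large. We write $A(L,\s)$ when the link needs to be specified.

We quote three facts. They hold for all links in $S^3$, and the earlier proofs use them as well. A summary in our conventions can be found in \cite[Section 3]{BG}.

\begin{description}
\item[F1 (Large surgeries)] All the $U_i$ induce the same map $U$ on $H_*(A(\s))$. For each $\s$, this $\F[U]$-module is isomorphic, up to a grading shift, to $HF^-$ of any sufficiently large surgery on $L$ in a suitable Spin$^c$ structure \cite[Theorem 12.1]{MO}.\footnote{The theorem is stated there over power series rings. Since the complexes are graded and finitely generated, completing them loses no information.}

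\item[F2 (Forgetting a component)] If $l\geq2$, there is an $N$ such that, whenever $s_i\geq N$,
\[H_*(A(L,\s))\cong H_*\big(A(L\setminus L_i,\s')\big),\qquad \s'=\big(s_k-\tfrac12\lk(L_k,L_i)\big)_{k\neq i},\]
as graded $\F[U]$-modules. See \cite[Proposition 7.1]{OSLinks} and \cite[Section 3.7]{MO}, or \cite[Section 3.1]{BG} for this form of the statement.

\item[F3 (Euler characteristic)] The series $\sum_{\s}\chi(HFL^-(L,\s))\,u_1^{s_1}\cdots u_l^{s_l}$ equals $\pm(u_1\cdots u_l)^{1/2}\Delta_L$ when $l\geq2$, and $\pm\Delta_L\cdot\sum_{k\geq0}u_1^{-k}$ when $l=1$ \cite[Proposition 9.2]{OSLinks}.
\end{description}

By F1, an $L$-space link has the following property:
\begin{equation}\label{eq:T}
H_*(A(\s))\text{ is a free $\F[U]$-module of rank one for every }\s\in\HH(L).\tag{T}
\end{equation}
By F2, property \eqref{eq:T} passes to sub-links. It is all that we will use about $L$-space links, so from now on we only assume \eqref{eq:T}. Let $-2h(\s)$ be the degree of the generator of $V^0(\s)=H_*(A(\s))$. The next lemma is \cite[Lemma 2.2.3]{GN}, and the argument is the one in \cite[Section 3.2]{BG}.

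\begin{lem}\label{lem:step}
Each map $\iota_i\colon V^0(\s-e_i)\to V^0(\s)$ is injective, and its cokernel has dimension
\[h(\s-e_i)-h(\s)\in\{0,1\}.\]
The function $h$ is integer valued, and it vanishes when all coordinates of $\s$ are large.
\end{lem}

\begin{proof}
The map $U_i\colon A(\s)\to A(\s)$ factors through $A(\s-e_i)$, so the image of $\iota_i$ contains $U\cdot V^0(\s)$. Since $\iota_i$ is a degree preserving map of free $\F[U]$-modules of rank one, it must send the generator either to the generator or to $U$ times the generator. This proves the first sentence. When all coordinates of $\s$ are large we have $A(\s)=C$, so $h(\s)=0$. Every other lattice point is reached from such a point by steps $-e_i$, so $h$ takes integer values.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By \eqref{eq:T} and Lemma \ref{lem:step}, $V^0$ is narrow and even, and $V^0(\s)$ has Poincar\'e series $P^0(\s)$. So $V^1$ is narrow by Lemma \ref{lem:key}(b). It is also even, since the injectivity of $\iota_1$ makes $V^1(\s)$ a quotient of $V^0(\s)$. If $l\geq2$, Lemma \ref{lem:key}(b) now shows that $V^2$ is narrow. As $l\leq3$, we may apply Lemma \ref{lem:key}(a) for $j=1,\ldots,l$ in turn. It shows that $V^j(\s)$ has Poincar\'e series $P^j(\s)$, and $j=l$ is the theorem.
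\end{proof}

The next lemma holds for any number of components. It is the reduction modulo $2$ of an identity for the Euler characteristic from \cite{GN}.

\begin{lem}\label{lem:parity}
For every $\s\in\HH(L)$,
\[\chi(HFL^-(L,\s))\equiv\sum_{\varepsilon\in\{0,1\}^l}h(\s-\varepsilon)\pmod 2.\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:step} and \eqref{eq:les}, $\dim V^1(\s)=h(\s-e_1)-h(\s)$. For $j\geq2$ it follows inductively from \eqref{eq:les} that $V^j(\s)$ is finite dimensional and that
\[\dim V^j(\s)\equiv\dim V^{j-1}(\s)+\dim V^{j-1}(\s-e_j)\pmod 2.\]
So $\dim V^l(\s)$ has the parity of the stated sum. It also has the parity of $\chi(V^l(\s))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
Let $L$ and $L'$ be $l$ component links that satisfy \eqref{eq:T} and have the same pairwise linking numbers, so that $\HH(L)=\HH(L')$. Suppose that corresponding sub-links have the same Alexander polynomial modulo $2$. We will show by induction on $l$ that their $h$-functions $h$ and $h'$ are equal.

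There is an $N$ such that $h(\s)=h'(\s)$ whenever some $s_i\geq N$. For $l=1$ this holds because both functions vanish there. For $l\geq2$ it follows from F2 and the inductive hypothesis. So if $h\neq h'$, we can choose $\s$ with $h(\s)\neq h'(\s)$ and $s_1+\cdots+s_l$ as large as possible. Then $h$ and $h'$ agree at $\s+\varepsilon$ for every nonzero $\varepsilon\in\{0,1\}^l$.

By F3, the Euler characteristics of $HFL^-$ for $L$ and $L'$ at $\s+(1,\ldots,1)$ have the same parity. Lemma \ref{lem:parity}, applied at that point, therefore gives $h(\s)\equiv h'(\s)\pmod 2$. On the other hand, by Lemma \ref{lem:step} both $h(\s)$ and $h'(\s)$ lie in $\{c,c+1\}$, where $c=h(\s+e_1)=h'(\s+e_1)$. Hence $h(\s)=h'(\s)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The reduction of $\Delta_M$ modulo $2$ does not depend on its sign, so the given data determine $h$ by Theorem \ref{thm:h}. By Theorem \ref{thm:formula}, $h$ determines $\dim HFL^-_d(L,\s)$ for all $d$ and $\s$.
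\end{proof}

\begin{rem}
The bound $l\leq3$ enters only in the proof of Theorem \ref{thm:formula}. Example \ref{ex:borromean} shows that $V^2$ need not be even and that $V^3$ need not be narrow, so Lemma \ref{lem:key} cannot in general be applied to a fourth component.
\end{rem}

\end{document}
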